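\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Af}{\mathcal{A}(\mathcal{D}_f)}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[C*-quotients of domain algebras]{C*-algebra quotients of non-commutative domain algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a classifiable simple C*-algebra is a quotient of the noncommutative disk algebra on two generators if and only if it is stably finite. Thus the isomorphism problem for quotients of this one algebra contains the stably finite Elliott classification. We also prove that a separable unital subhomogeneous C*-algebra is a quotient of a noncommutative domain algebra if and only if it has dimension at most two. The main tool is a Rudin--Carleson theorem which identifies quotient maps onto C*-algebras with recurrent quantum Markov chains.
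\end{abstract}

\maketitle

\section{Introduction}

Popescu's noncommutative domain algebras \cite{Po} are the universal operator algebras for inequalities of the form $\sum a_\alpha T_\alpha T_\alpha^*\leq 1$. The basic example is the noncommutative disk algebra $\A_n$. Arias and Latr\'emoli\`ere \cite{AL1} showed that their isomorphisms can be studied through the complex geometry of the spaces $\mathbb{D}^k$ of $k$-dimensional representations, and they completed the classification for polynomial symbols in \cite{AL2}. The same principle has since been applied to quotients of these algebras and to function algebras on noncommutative varieties, notably in \cite{DRS,SSS} and most recently in \cite{SSSS}. Those results concern algebras whose norm is determined by their matrix points. This paper asks how large the isomorphism problem is when all closed ideals are allowed.

We show that every stably finite classifiable C*-algebra is completely isometrically isomorphic to a quotient of $\A_2$ (Theorem \ref{Simple}). This covers the UHF algebras, the irrational rotation algebras and the Jiang--Su algebra. These quotients have no matrix points, and their complete invariant consists of K-theory and traces. There are also strong restrictions. A C*-algebra quotient of any domain algebra is nuclear and has a trace, so no Cuntz algebra occurs. Moreover, $C(K)$ occurs exactly when the compact metrizable space $K$ has dimension at most two, however many generators are allowed. The same bound characterizes the subhomogeneous quotients (Theorem \ref{Subhom}).

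The number two comes from P\'olya's theorem on random walks. We prove that evaluation at a point $T$ of the domain is a quotient map onto $C^*(1,T)$ exactly when the completely positive map $A\mapsto\sum a_\alpha T_\alpha AT_\alpha^*$ is recurrent (Theorem \ref{RC}). In one variable this contains the Rudin--Carleson theorem that the disk algebra restricts onto $C(K)$ for every closed null subset $K$ of the circle.

The closest earlier work is of two kinds. For commuting variables, interpolation sets for the Drury--Arveson space were studied by Clou\^atre and Davidson \cite{CD} and by Davidson and Hartz \cite{DH}, and were related to capacity by Chalmoukis and Hartz \cite{CH}. For free variables, self-adjoint parts of the \emph{weak} closures of representations of $\A_n$ appear in the structure theory of \cite{DKP}, in the finite dimensional analysis of \cite{DKS}, and in Read's example \cite{Read}. To our knowledge, no infinite dimensional simple C*-algebra had been exhibited as a quotient of $\A_n$ itself. Our construction uses the models supplied by the classification of C*-algebras, Thiel's theorems on generators \cite{Th1,Th2}, and an argument of Voiculescu \cite{Vo}.

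Section 2 collects the results which we quote. Section 3 proves the recurrence criterion and the restrictions, and constructs recurrent points. Section 4 contains the two characterizations and their consequences. As a concrete illustration, we present there the rotation algebra as the quotient of $\A_3$ by three polynomial relations.

All C*-algebras denoted by $B$, $C$ or $D$ are unital and nonzero, and their representations are unital $*$-representations. We write $B_{sa}$ for the self-adjoint part of $B$, $\tr$ for the usual trace of operators, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Dimension means covering dimension.

\section{Background}

\subsection{Noncommutative Domain Algebras}

Let $\mathbb{F}_n^+$ be the free monoid on $g_1,\ldots,g_n$. For $\alpha=g_{i_1}\cdots g_{i_l}$ we write $T_\alpha=T_{i_1}\cdots T_{i_l}$. A \emph{symbol} is a positive regular free power series $f=\sum_{|\alpha|\geq1}a_\alpha X_\alpha$. This means that $a_\alpha\geq0$, that $a_{g_i}>0$, and that $\sum_{|\alpha|=l}a_\alpha^2$ grows at most exponentially in $l$. Define $b_\alpha>0$ by $(1-f)^{-1}=\sum b_\alpha X_\alpha$. Let $(\delta_\alpha)$ be the canonical basis of $\ell^2(\mathbb{F}_n^+)$, with $\delta_0$ corresponding to the empty word. The domain algebra $\Af$ is the norm closed unital algebra generated by the weighted shifts
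\[
W_i\delta_\alpha=\sqrt{b_\alpha/b_{g_i\alpha}}\;\delta_{g_i\alpha}.
\]
The symbol $X_1+\cdots+X_n$ gives $\A_n$. For a C*-algebra $B$, let $\mathcal{D}_f(B)$ be the set of $T\in B^n$ such that all finite partial sums of $\sum a_\alpha T_\alpha T_\alpha^*$ are at most $1$.

\begin{theorem}[Popescu \cite{Po}]\label{Universal}
A tuple $T\in B^n$ lies in $\mathcal{D}_f(B)$ if and only if there is a unital completely contractive homomorphism $\pi_T:\Af\to B$ with $\pi_T(W_i)=T_i$ for all $i$.
\end{theorem}

By \cite[Lemma 4.2]{AL1}, a homogeneous polynomial $p$ in the $W_i$ satisfies $\|p\|=\|p\delta_0\|$. Summing over homogeneous parts, we obtain for every polynomial $p$:
\begin{equation}\label{Degree}
\|p\|^2\leq(1+\deg p)\,\|p\delta_0\|^2.
\end{equation}

Our existence results will hold for the following symbols.

\begin{definition}
A symbol is reversible if it is a polynomial and $a_\alpha$ is unchanged when the word $\alpha$ is read backwards.
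\end{definition}

The symbol of $\A_n$ is reversible. So is the example $X_1+X_2+\frac12X_1X_2+\frac12X_2X_1$ of \cite{AL1}.

\subsection{Subhomogeneous and Classifiable C*-Algebras}

A C*-algebra is subhomogeneous if its irreducible representations have bounded dimension. Let $C$ be separable and subhomogeneous. The space $\mathrm{Prim}_k(C)$ of its $k$-dimensional irreducible representations is locally compact, Hausdorff and second countable. Moreover, $C$ has a finite composition series whose subquotients are the section algebras of locally trivial $M_k$-bundles over these spaces \cite{Fe}. We set $\dim C=\max_k\dim\mathrm{Prim}_k(C)$.

We call $B$ an \emph{$\mathrm{ASH}_2$ algebra} if it is the closure of an increasing sequence of separable subhomogeneous subalgebras of dimension at most two, each containing the unit. We call $B$ \emph{classifiable} if it is separable, simple, nuclear, $\mathcal{Z}$-stable and satisfies the universal coefficient theorem (UCT). Here $\mathcal{Z}$ is the Jiang--Su algebra.

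\begin{theorem}[\cite{El,GLN,EGLN,TWW,CETWW}]\label{Models}
Classifiable C*-algebras are determined by their Elliott invariants. Every stably finite classifiable C*-algebra is an $\mathrm{ASH}_2$ algebra.
\end{theorem}

\begin{theorem}[Thiel \cite{Th1,Th2}]\label{Gen}
Let $B$ be an $\mathrm{ASH}_2$ algebra. For $m\geq5$, the tuples which generate $B$ form a dense $G_\delta$ subset of $B_{sa}^m$. If $B$ is $\mathcal{Z}$-stable, this holds for $m\geq2$.
\end{theorem}

In Thiel's terminology, the generator rank is at most $4$ and at most $1$, respectively. The first bound follows from his formula for subhomogeneous algebras and from permanence under inductive limits. The second is his theorem on $\mathcal{Z}$-stable approximately subhomogeneous algebras.

We can now state the question which we address.

\begin{problem}
Which C*-algebras are quotients of noncommutative domain algebras?
\end{problem}

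We use the notion of isomorphism from \cite{AL1}, together with a much weaker one.

\begin{definition}
A C*-algebra $B$ is a quotient of $\Af$ if it is completely isometrically isomorphic to $\Af/J$ for some closed two-sided ideal $J$. It is a homomorphic image of $\Af$ if some algebra homomorphism maps $\Af$ onto $B$.
\end{definition}

A homomorphism of a Banach algebra onto a C*-algebra is automatically bounded \cite{Jo}.

\section{Quotients of noncommutative domain algebras}

\subsection{Quotient Maps from Recurrence}

Let $T\in\mathcal{D}_f(B)$ and let $\sigma$ be a representation of $C^*(1,T)$ on $\Hc$. The strongly convergent series
\[
\Phi(A)=\sum_\alpha a_\alpha\,\sigma(T_\alpha)A\,\sigma(T_\alpha)^*
\]
defines a normal completely positive map on $\mathcal{B}(\Hc)$ with $\Phi(1)\leq1$. A bounded operator $A\geq0$ is \emph{superharmonic} if $\Phi(A)\leq A$. An irreducible Markov chain is recurrent exactly when its bounded superharmonic functions are constant, which suggests the next definition. For related notions in the theory of quantum Markov semigroups, see \cite{FR}.

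\begin{definition}
The tuple $T$ is recurrent if, for every representation $\sigma$ of $C^*(1,T)$, every superharmonic operator commutes with the range of $\sigma$.
\end{definition}

\begin{theorem}\label{RC}
Let $f$ be any symbol, let $T\in\mathcal{D}_f(B)$, and suppose that $B=C^*(1,T)$. The following are equivalent:
\begin{enumerate}
\item $T$ is recurrent;
\item $\pi_T$ induces a complete isometry of $\Af/\ker\pi_T$ onto $B$;
\item $\pi_T$ induces an isometry of $\Af/\ker\pi_T$ onto $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By duality, (2) follows once we show that $\|\psi\|\leq\|\psi\circ\pi_T^{(k)}\|$ for every $k$ and every $\psi\in M_k(B)^*$. Write
\[
\psi(b)=\langle\sigma^{(k)}(b)u,v\rangle,\qquad u,v\in\Hc^k,
\]
for a representation $\sigma$ of $B$ on $\Hc$. Extending $\psi\circ\pi_T^{(k)}$ to $M_k(C^*(1,W))$ with the same norm, we find a representation $\tau$ of $C^*(1,W)$ on a space $\mathcal{K}$ and $\xi,\zeta\in\mathcal{K}^k$ such that
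\[
\psi\circ\pi_T^{(k)}(a)=\langle\tau^{(k)}(a)\xi,\zeta\rangle,\qquad\|\xi\|\|\zeta\|=\|\psi\circ\pi_T^{(k)}\|.
\]
In particular, $\langle\sigma(T_\alpha)u_j,v_i\rangle=\langle\tau(W_\alpha)\xi_j,\zeta_i\rangle$ for all $i,j,\alpha$.

Let $\mathcal{G}\subseteq\Hc\oplus\mathcal{K}$ be the closed span of the vectors $(\sigma(T_\alpha)u_j,\tau(W_\alpha)\xi_j)$. It contains each $(u_j,\xi_j)$ and is orthogonal to each $(v_i,-\zeta_i)$. Write the projection onto $\mathcal{G}$ as
\[
E=\begin{bmatrix}A&R\\R^*&A'\end{bmatrix}.
\]
We then have
\begin{equation}\label{Graph}
RR^*=A-A^2,\qquad(1-A)u_j=R\xi_j,\qquad Av_i=R\zeta_i.
\end{equation}
The space $\mathcal{G}$ is invariant under $Z_i=\sigma(T_i)\oplus\tau(W_i)$. Hence $\sum a_\alpha Z_\alpha EZ_\alpha^*$ is a positive contraction with range in $\mathcal{G}$, and is therefore at most $E$. The upper left corner of this inequality says that $A$ is superharmonic. By (1), $A$ commutes with $\sigma(B)$.

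Write $R=(A-A^2)^{1/2}U$ with $U$ a partial isometry, and let $E_m$ be the spectral projection of $A$ for $[1/m,1-1/m]$. By (\ref{Graph}),
\[
E_mu_j=\Big(\frac{A}{1-A}\Big)^{1/2}E_mU\xi_j,\qquad
E_mv_i=\Big(\frac{1-A}{A}\Big)^{1/2}E_mU\zeta_i.
\]
These functions of $A$ commute with $\sigma(B)$, so for all $c\in B$ we have
\[
\langle\sigma(c)E_mu_j,v_i\rangle=\langle\sigma(c)E_mU\xi_j,U\zeta_i\rangle.
\]
Again by (\ref{Graph}), $u_j$ is orthogonal to $\ker A$ and $v_i$ is orthogonal to $\ker(1-A)$. So the left side tends to $\langle\sigma(c)u_j,v_i\rangle$ as $m\to\infty$. Taking $c=b_{ij}$ and summing over $i,j$ gives $|\psi(b)|\leq\|b\|\|\xi\|\|\zeta\|$. This proves (2).

Clearly (2) implies (3). Assume (3), let $A$ be superharmonic for $\sigma$, and set $S=(1+A)^{1/2}$. Since $\Phi(S^2)\leq S^2$, the tuple $S^{-1}\sigma(T)S$ lies in $\mathcal{D}_f(\mathcal{B}(\Hc))$. By Theorem \ref{Universal} and (3), the unital homomorphism $b\mapsto S^{-1}\sigma(b)S$ is contractive on $B$. It therefore preserves adjoints, which means that $S^2$ commutes with $\sigma(B)$.
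\end{proof}

By Theorem \ref{Universal}, every quotient map onto a C*-algebra has the form $\pi_T$. Thus $B$ is a quotient of $\Af$ exactly when it is generated by $1$ and a recurrent point of $\mathcal{D}_f(B)$.

\subsection{Nuclearity and Traces}

\begin{proposition}\label{Nuclear}
A C*-algebra which is a quotient of a domain algebra is nuclear.
\end{proposition}

\begin{proof}
Let $B=C^*(1,T)$ with $T$ recurrent, and let $\sigma$ be the universal representation. Put $L=(1-\Phi(1))^{1/2}\in\sigma(B)''$ and $\Phi_1(A)=\Phi(A)+LAL$. The map $\Phi_1$ is normal, unital and completely positive, and it fixes $\sigma(B)'$ pointwise. Let $\mathbb{E}$ be a pointwise weak* cluster point of the Ces\`aro means of its powers. For $A\geq0$ we have
\[
\Phi(\mathbb{E}(A))\leq\Phi_1(\mathbb{E}(A))=\mathbb{E}(A),
\]
so $\mathbb{E}(A)\in\sigma(B)'$. Thus $\mathbb{E}$ is a conditional expectation onto $\sigma(B)'$. Hence $\sigma(B)'$ is injective, and so is its commutant $B^{**}$. By the theorems of Connes and Choi--Effros, $B$ is nuclear \cite[Chapter 9]{BO}.
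\end{proof}

\begin{proposition}\label{Trace}
A C*-algebra which is a homomorphic image of a domain algebra has a tracial state.
\end{proposition}

\begin{proof}
Let $\pi:\Af\to B$ be surjective, and suppose that $B$ has no tracial state. By \cite[Lemma 2.1]{Ha2}, there are finitely many $x_j\in B$ with $\sum x_jx_j^*=1$ and $\|\sum x_j^*x_j\|<1$. Replacing the $x_j$ by all their products of a fixed large length, we can make the last norm as small as we wish.

The inverse isomorphism $\kappa:B\to\Af/\ker\pi$ is a bounded homomorphism into an operator algebra. Haagerup's inequality \cite{Ha1} states that such a map increases the norms of columns by a factor of at most $\|\kappa\|^2$. We may therefore assume that the column $(\kappa(x_j))_j$ has norm less than $1/2$. Lift this column to $\Af$ and approximate it by polynomials $p_j$, say of degree at most $d$. With $y_j=\pi(p_j)$, we can arrange that
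\[
\sum p_j^*p_j\leq\tfrac14,\qquad\sum y_jy_j^*\geq\tfrac12.
\]
Let $w$ run over the words of length $m$ in the indices $j$. Then $\sum p_w^*p_w\leq4^{-m}$ and $\sum y_wy_w^*\geq2^{-m}$. By (\ref{Degree}),
\[
2^{-m}\leq\sum_w\|y_w\|^2\leq\|\pi\|^2(1+md)\sum_w\|p_w\delta_0\|^2\leq\|\pi\|^2(1+md)\,4^{-m}.
\]
This is false for large $m$.
\end{proof}

\subsection{Transience in Dimension Three}

The next obstruction is potential theoretic. As in the commutative theory \cite{DH,CH}, a measure of finite energy prevents interpolation. We show that dimension three always produces one.

\begin{proposition}\label{Three}
Let $K$ be a compact metrizable space. If $C(K,M_k)$ is a homomorphic image of a domain algebra, then $\dim K\leq2$.
\end{proposition}

\begin{proof}
Let $\pi:\Af\to C(K,M_k)$ be surjective, put $T_i=\pi(W_i)$, and suppose that $\dim K\geq3$. For $x,y\in K$ and $G\in M_k$, set
\[
\Phi_{xy}(G)=\sum a_\alpha T_\alpha(x)GT_\alpha(y)^*,\qquad\Phi_x=\Phi_{xx}.
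\]

\emph{Step 1: invariant weights.} The homomorphism $a\mapsto\pi(a)(x)$ is bounded with range $M_k$. It is thus completely bounded, and similar to a complete contraction \cite[Chapters 8 and 9]{Pa}. So there is a positive invertible $P_x$ with $\Phi_x(P_x)\leq P_x$. In particular, the series above converge absolutely.

By the Perron--Frobenius theorem for cones, the trace dual $\Phi_x^*$ has a nonzero positive semidefinite eigenvector $\rho_x$. Pairing with $P_x$ shows that the eigenvalue is at most $1$. The kernel of $\rho_x$ is invariant under the $T_i(x)$, which generate $M_k$ as a unital algebra. Hence $\rho_x$ is invertible.

Let $K_m$ be the set of $x$ for which there are $P_x,\rho_x$ between $1/m$ and $1$ with $\Phi_x(P_x)\leq P_x$ and $\Phi_x^*(\rho_x)\leq\rho_x$. These inequalities can be tested on finite partial sums, so $K_m$ is closed. The $K_m$ cover $K$, so one of them has dimension at least three by the sum theorem \cite{HW}. We restrict to it and assume that $K=K_m$.

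\emph{Step 2: a metric.} Define
\[
\gamma(x,y)^2=\min\Big\{\sum_{i=1}^n\|T_i(x)G-GT_i(y)\|_2^2:\ \|G\|_2=1\Big\}.
\]
If $T_i(x)G=GT_i(y)$ for all $i$, then $b(x)G=Gb(y)$ for all $b\in C(K,M_k)$. Taking $b$ constant shows that $G$ is scalar. By compactness, there is $\gamma_0>0$ such that, when $\gamma(x,y)<\gamma_0$, every minimizing $G$ is invertible with $\|G^{-1}\|\leq2\sqrt k$. For such $G$,
\[
\tr T_\alpha(x)-\tr T_\alpha(y)=\tr\big((T_\alpha(x)G-GT_\alpha(y))G^{-1}\big).
\]
Telescoping gives $|\tr T_\alpha(x)-\tr T_\alpha(y)|\leq C_\alpha\gamma(x,y)$, with $C_\alpha$ independent of $x,y$. After enlarging $C_\alpha$, this also holds when $\gamma(x,y)\geq\gamma_0$.

The functions $\tr T_\alpha$ span a dense subspace of $C(K)$. So, for sufficiently small $c_\alpha>0$, the formula
\[
d(x,y)=\sum_\alpha c_\alpha|\tr T_\alpha(x)-\tr T_\alpha(y)|
\]
defines a metric which induces the topology of $K$ and satisfies $d\leq\gamma$. By Szpilrajn's theorem \cite[Chapter VII]{HW}, $(K,d)$ has Hausdorff dimension at least three. Frostman's lemma for compact metric spaces \cite[Theorem 8.17]{Ma} gives a probability measure $\mu$ for which balls of radius $t$ have measure $O(t^{5/2})$, uniformly in the center. Thus $\mu$ has no atoms and
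\begin{equation}\label{Energy}
\iint d(x,y)^{-2}\,d\mu(x)\,d\mu(y)<\infty.
\end{equation}

\emph{Step 3: the Green kernel.} Fix $x\neq y$ and $G\in M_k$. Put $\rho=\rho_x$, $P=P_y$ and $D_\alpha=T_\alpha(x)G-GT_\alpha(y)$. Expanding, we find
\begin{align*}
\sum a_\alpha\tr(\rho D_\alpha PD_\alpha^*)
&=\tr\big(\rho\,\Phi_x(GPG^*)\big)+\tr\big(\rho\,G\Phi_y(P)G^*\big)\\
&\qquad-2\re\tr\big(\rho\,\Phi_{xy}(GP)G^*\big)\\
&\leq2\re\tr\big(\rho\,(1-\Phi_{xy})(GP)\,G^*\big).
\end{align*}
The left side is at least $c\,\gamma(x,y)^2\|G\|_2^2$, where $c=m^{-2}\min_ia_{g_i}$. Since $\tr(\rho GPG^*)\geq0$, we deduce for $1/2\leq r\leq1$ that
\[
rc\,d(x,y)^2\|G\|_2\leq2\|(1-r\Phi_{xy})(GP)\|_2.
\]
Hence $1-r\Phi_{xy}$ is invertible on $M_k$, with inverse of norm at most $4c^{-1}d(x,y)^{-2}$. Let $N_r(x,y)$ be the trace of this inverse, as an operator on $M_k$. Then
\begin{equation}\label{Green}
|N_r(x,y)|\leq4k^2c^{-1}d(x,y)^{-2},\qquad\lim_{r\to1}N_r(x,y)=N_1(x,y).
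\end{equation}
Write $(1-rf)^{-1}=\sum b_\alpha(r)X_\alpha$, so that $b_\alpha(r)$ increases to $b_\alpha$ as $r\to1$. For $r<1$ we have
\[
\sum_\alpha b_\alpha(r)\|T_\alpha(x)\|_2^2=\sum_{l\geq0}r^l\tr\Phi_x^l(1)\leq\frac{mk}{1-r}.
\]
The Neumann series therefore gives, with absolute and bounded convergence,
\begin{equation}\label{Series}
N_r(x,y)=\sum_\alpha b_\alpha(r)\tr T_\alpha(x)\,\overline{\tr T_\alpha(y)}.
\end{equation}

\emph{Step 4: conclusion.} For a Borel function $u:K\to\{-1,1\}$, define a functional on $\Af$ by
\[
\varphi_u(a)=\int\tr\big(\pi(a)(x)\big)\,u(x)\,d\mu(x).
\]
It is the image under $\pi^*$ of a functional of norm $k$. Since $\pi$ is onto, $\inf_u\|\varphi_u\|>0$.

On the other hand, a polynomial $p=\sum p_\alpha W_\alpha$ satisfies $\sum|p_\alpha|^2/b_\alpha=\|p\delta_0\|^2\leq\|p\|^2$. By the Cauchy--Schwarz inequality,
\[
\|\varphi_u\|^2\leq\sum_\alpha b_\alpha|\varphi_u(W_\alpha)|^2=\iint N_1(x,y)u(x)u(y)\,d\mu(x)\,d\mu(y).
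\]
The equality follows by integrating (\ref{Series}) and letting $r\to1$, using (\ref{Energy}) and (\ref{Green}). As $\mu$ has no atoms, there is a Rademacher sequence $(u_j)$ on $(K,\mu)$. The functions $u_j(x)u_j(y)$ tend to zero weak* in $L^\infty(\mu\times\mu)$, and $N_1$ is integrable. Thus $\|\varphi_{u_j}\|\to0$, a contradiction.
\end{proof}

\subsection{Recurrence in Dimension Two}

A reversible Markov chain is recurrent when it has cutoff functions of arbitrarily small energy. The corresponding operator condition is a form of the vanishing of Voiculescu's quasicentral modulus $k_2$ \cite{Vo}.

\begin{definition}
A tuple $h\in B_{sa}^m$ is planar if, for every representation $\sigma$ of $B$ on $\Hc$, every $\xi\in\Hc$ and every $\varepsilon>0$, there is a self-adjoint finite rank operator $e$ such that $\|e\xi-\xi\|<\varepsilon$ and $\|[e,\sigma(h_i)]\|_2<\varepsilon$ for all $i$.
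\end{definition}

\begin{lemma}\label{Dense}
If $B$ is an $\mathrm{ASH}_2$ algebra, then planar tuples are dense in $B_{sa}^m$ for every $m$.
\end{lemma}

\begin{proof}
A tuple which is planar in a unital subalgebra is planar in $B$. So we may assume that $B$ is subhomogeneous with $\dim B\leq2$.

Every open cover of a metrizable space of dimension at most two has an open refinement made of three families of disjoint sets. Hence a locally trivial bundle over such a space is trivial over each member of a cover by three open sets. Refining the composition series of Section 2.2, we obtain ideals
\[
0=I_0\subseteq I_1\subseteq\cdots\subseteq I_N=B,\qquad I_j/I_{j-1}\cong C_0(U_j,M_{k_j}),
\]
with $U_j$ locally compact, second countable and of dimension at most two. Each $b\in B$ acts on $I_j/I_{j-1}$ as a bounded continuous function $b^{(j)}:U_j\to M_{k_j}$.

Let $h\in B_{sa}^m$, fix $j$, and let $\eta\in C_0(U_j)$ be small and strictly positive. Choose a countable locally finite open cover $(O_l)$ of $U_j$ such that each point lies in at most three sets, and such that $\|h^{(j)}(x)-h^{(j)}(y)\|\leq\eta(x)$ for $x,y\in O_l$. Take a subordinate partition of unity $(\lambda_l)$ and points $x_l\in O_l$. The function
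\begin{equation}\label{PL}
x\longmapsto\sum_l\lambda_l(x)h^{(j)}(x_l)
\end{equation}
differs from $h^{(j)}$ by at most $\eta$. We can therefore make $h^{(j)}$ equal to (\ref{PL}) by adding to $h$ a small self-adjoint tuple from $I_j$. This does not change $h^{(j')}$ for $j'>j$. We carry this out for $j=N,N-1,\ldots,1$, and claim that the resulting tuple $h$ is planar.

A representation of $B$ is a direct sum over $j$ of representations $b\mapsto\int b^{(j)}\,dE_j$ on spaces $\Hc_j\otimes\mathbb{C}^{k_j}$, where $E_j$ is a spectral measure on $U_j$. Partition $U_j$ into countably many Borel sets according to which $\lambda_l$ are nonzero. On each of these, $h^{(j)}$ is an affine function of two functions with values in $[0,1]$. By the spectral theorem, the representation space is then an orthogonal sum of subspaces $L^2([0,1]^2,\nu)\otimes\mathbb{C}^k$ on which $h_i$ acts as
\[
1\otimes c_i+M_s\otimes c_i'+M_t\otimes c_i''.
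\]
Here $\nu$ is a finite measure, $M_s$ and $M_t$ multiply by the coordinates, and $c_i,c_i',c_i''$ are matrices. A vector is close to the sum of finitely many of its components, so it suffices to treat one such subspace.

The remaining argument is Voiculescu's. Let $e_l$ be the projection of $L^2(\nu)$ onto the functions which are constant on each of the $4^l$ dyadic squares. Then $e_l\to1$ strongly and $\|e_l\|_2\leq2^l$. Each coordinate is within $2^{-l}$ of a step function commuting with $e_l$. So $[e_l,M_s]$ and $[e_l,M_t]$ have Hilbert--Schmidt norm at most $2$ and tend to zero in operator norm. Consequently, they tend to zero weakly in the Hilbert--Schmidt class. By Mazur's theorem, some convex combinations $e$ of arbitrarily late $e_l$ make both commutators small in $\|\cdot\|_2$. The operators $e\otimes1$ are as required.
\end{proof}

We now turn planar tuples into recurrent ones. The weight $P$ below is what will allow us to use only two generators.

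\begin{lemma}\label{Rec}
Let $f$ be reversible. Let $(P,Y_1,\ldots,Y_n)\in B_{sa}^{n+1}$ be planar, with $P$ positive and invertible, and suppose that
\begin{equation}\label{Fixed}
\sum a_\alpha Y_\alpha PY_\alpha^*=P.
\end{equation}
Then $T_i=P^{-1/2}Y_iP^{1/2}$ defines a recurrent point of $\mathcal{D}_f(B)$.
\end{lemma}

\begin{proof}
By (\ref{Fixed}), $\sum a_\alpha T_\alpha T_\alpha^*=1$. Every representation of $C^*(1,T)$ is a direct summand of the restriction of a representation of $B$, and superharmonic operators extend by zero. So we fix a representation of $B$ on $\Hc$ and omit it from the notation. Put
\[
\Psi(A)=\sum a_\alpha Y_\alpha AY_\alpha^*,\qquad\text{so that}\quad\Phi(A)=P^{-1/2}\Psi(P^{1/2}AP^{1/2})P^{-1/2}.
\]

Since $f$ is reversible, $\Psi$ is its own trace dual. In particular, it is self-adjoint on the Hilbert--Schmidt class. Since $\Psi(P)=P$, its powers are uniformly bounded on $\mathcal{B}(\Hc)$. Thus $\langle\Psi^lF,F\rangle$ is bounded in $l$ for each finite rank $F$, and the spectral theorem gives $-1\leq\Psi\leq1$ on the Hilbert--Schmidt class. Set $Q(F,G)=\langle(1-\Psi)F,G\rangle$.

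Let $e$ be self-adjoint of finite rank. Expanding and using (\ref{Fixed}), we get
\begin{align*}
\sum a_\alpha\tr\big(P[Y_\alpha,e]P[Y_\alpha,e]^*\big)
&=2\tr(PePe)-2\re\tr\big(\Psi(eP)eP\big)\\
&=2\re Q(eP,Pe).
\end{align*}
For $F=eP+Pe$, it follows that
\begin{equation}\label{Small}
\begin{split}
Q(F,F)&=Q([e,P],[e,P])+4\re Q(eP,Pe)\\
&\leq2\|[e,P]\|_2^2+2\|P\|^2\sum a_\alpha\|[Y_\alpha,e]\|_2^2.
\end{split}
\end{equation}

Suppose that $A\geq0$, $\Psi(A)\leq A$ and $\Psi(A)\neq A$. Choose $\xi\neq0$ such that the rank one operator $R=\langle\cdot,\xi\rangle\xi$ is at most $A-\Psi(A)$. By telescoping, $\sum_{l\geq0}\Psi^l(R)\leq A$. Hence $\langle(1-r\Psi)^{-1}R,R\rangle\leq\langle A\xi,\xi\rangle$ for $0<r<1$. By the Cauchy--Schwarz inequality,
\[
|\langle F,R\rangle|^2\leq\langle(1-r\Psi)F,F\rangle\,\langle(1-r\Psi)^{-1}R,R\rangle.
\]
Letting $r\to1$, we obtain
\[
\big(2\re\langle Pe\xi,\xi\rangle\big)^2\leq Q(F,F)\,\langle A\xi,\xi\rangle.
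\]
By planarity, (\ref{Small}) and the Leibniz rule, we can let $e\xi\to\xi$ while $Q(F,F)\to0$. This gives $\langle P\xi,\xi\rangle=0$, which is impossible.

We have shown that every superharmonic operator $A$ for $\Phi$ satisfies $\Phi(A)=A$. Since also $\Phi(1)=1$, for such $A$ we have
\[
\sum a_\alpha[T_\alpha,A][T_\alpha,A]^*=\Phi(A^2)-A^2.
\]
So $\|A\|^2-A^2$ is superharmonic, and is therefore fixed by $\Phi$. Hence the sum vanishes. As $a_{g_i}>0$, the self-adjoint operator $A$ commutes with every $T_i$, and thus with $C^*(1,T)$.
\end{proof}

We next solve (\ref{Fixed}) for $Y_n$. The planar tuples of Lemma \ref{Dense} need not generate $B$, so we also pass from density to genericity.

\begin{proposition}\label{Generic}
Let $f$ be reversible and let $B$ be an $\mathrm{ASH}_2$ algebra. There are an open neighborhood $\Omega$ of $(1,0,\ldots,0)$ in $B_{sa}^n$ and a continuous map $Y_n:\Omega\to B_{sa}$ with the following properties.
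\begin{enumerate}
\item For $\omega=(P,Y_1,\ldots,Y_{n-1})\in\Omega$, the element $P$ is positive and invertible, and (\ref{Fixed}) holds with $Y_n=Y_n(\omega)$.
\item The tuple $T(\omega)=(P^{-1/2}Y_iP^{1/2})_{i=1}^n$ is recurrent for all $\omega$ in a residual subset of $\Omega$, and also for all $\omega$ in a residual subset of $\Omega\cap\{P=1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t>0$ satisfy $\sum_ka_{g_n^k}t^{2k}=1$. The polynomial map
\[
\Theta(P,Y_1,\ldots,Y_n)=\sum a_\alpha Y_\alpha PY_\alpha^*-P
\]
from $B_{sa}^{n+1}$ to $B_{sa}$ vanishes at $(1,0,\ldots,0,t)$. Its partial derivative in $Y_n$ at this point is multiplication by $c=\sum_k2ka_{g_n^k}t^{2k-1}>0$. The implicit function theorem gives $\Omega$ and $Y_n(\omega)$ as in (1), with $Y_n(1,0,\ldots,0)=t$.

In any representation, take the commutator of the equation $\Theta=0$ with a finite rank operator $e$. The Leibniz rule gives
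\[
\|\Lambda_\omega([e,Y_n])\|_2\leq C_\omega\Big(\|[e,P]\|_2+\sum_{i<n}\|[e,Y_i]\|_2\Big),
\]
where $\Lambda_\omega$ is a finite sum of two-sided multiplications by polynomials in $P,Y_1,\ldots,Y_n$. At the base point, $\Lambda_\omega=c$. After shrinking $\Omega$, we have $\|\Lambda_\omega-c\|\leq c/2$ on the Hilbert--Schmidt class, in every representation. So if $\omega$ is planar, then so is $(\omega,Y_n(\omega))$, and $T(\omega)$ is recurrent by Lemma \ref{Rec}.

Let $q$ be a $*$-polynomial with coefficients in $\mathbb{Q}[i]$ and let $l\geq1$. Let $\Omega_{q,l}$ be the set of $\omega$ for which some polynomial $p\in\Af$ satisfies
\[
\|p\|<\|q(T(\omega))\|+1/l,\qquad\|p(T(\omega))-q(T(\omega))\|<1/l.
\]
This set is open, and it contains every planar $\omega$ by Theorem \ref{RC}. By Lemma \ref{Dense}, it is dense in $\Omega$, and it meets $\Omega\cap\{P=1\}$ in a dense subset.

Suppose that $\omega$ lies in all the $\Omega_{q,l}$. Then $\pi_{T(\omega)}$ maps the open unit ball onto a dense subset of the open unit ball of $C^*(1,T(\omega))$. By the usual iteration from the open mapping theorem, it maps onto that ball. Thus condition (3) of Theorem \ref{RC} holds, and $T(\omega)$ is recurrent.
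\end{proof}

\section{Applications and Examples}

We now combine the constructions and the obstructions of Section 3, first for subhomogeneous algebras and then for simple ones.

\subsection{Characterization of Subhomogeneous Quotients}

\begin{proposition}\label{Six}
If $f$ is a reversible symbol in $n\geq6$ variables, then every $\mathrm{ASH}_2$ algebra $B$ is a quotient of $\Af$.
\end{proposition}

\begin{proof}
By Theorem \ref{Gen}, Proposition \ref{Generic} and Baire's theorem, there is $\omega=(1,Y_1,\ldots,Y_{n-1})\in\Omega$ such that $Y_1,\ldots,Y_{n-1}$ generate $B$ and $T(\omega)=(Y_1,\ldots,Y_n)$ is recurrent. Apply Theorem \ref{RC}.
\end{proof}

\begin{theorem}\label{Subhom}
For a unital separable subhomogeneous C*-algebra $B$, the following are equivalent:
\begin{enumerate}
\item $\dim B\leq2$;
\item $B$ is a quotient of $\A_6$;
\item $B$ is a homomorphic image of some noncommutative domain algebra.
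\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{Six} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). Each $\mathrm{Prim}_k(B)$ is a countable union of compact sets $K$ over which its $M_k$-bundle is trivial. For such $K$, restriction maps $B$ onto $C(K,M_k)$. So $\dim K\leq2$ by Proposition \ref{Three}, and the sum theorem gives (1).
\end{proof}

The quotient of $\A_n$ by its closed commutator ideal is the closure of the polynomials in the multiplier algebra of the Drury--Arveson space; see \cite{DRS}. A compact subset $K$ of the closed unit ball of $\mathbb{C}^n$ is an \emph{interpolation set} if this algebra restricts onto $C(K)$.

\begin{corollary}
For every $n$, each interpolation set for the Drury--Arveson space has dimension at most two. Every nonempty compact metrizable space of dimension at most two is homeomorphic to an interpolation set in the unit sphere of $\mathbb{C}^6$.
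\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{Three}. For the second, apply the proof of Proposition \ref{Six} to $C(K)$ and $\A_6$. The resulting functions $Y_i$ separate the points of $K$ and satisfy $\sum Y_i^2=1$, so they embed $K$ as required.
\end{proof}

By contrast, the real sphere of dimension $n-1$ is an interpolation set for the classical ball algebra of $\mathbb{C}^n$.

\subsection{Characterization of Classifiable Quotients}

We come to the main result of the paper.

\begin{theorem}\label{Simple}
Let $B$ be a unital, separable, simple, $\mathcal{Z}$-stable C*-algebra satisfying the UCT. The following are equivalent:
\begin{enumerate}
\item $B$ is nuclear and stably finite;
\item $B$ is a quotient of $\Af$ for every reversible symbol $f$ in at least two variables;
\item $B$ is a quotient of $\A_2$;
\item $B$ is a quotient of some noncommutative domain algebra;
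\item $B$ is nuclear and is a homomorphic image of some noncommutative domain algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3) and (3) implies (4). Proposition \ref{Nuclear} shows that (4) implies (5). If (5) holds, then $B$ has a tracial state by Proposition \ref{Trace}. This trace is faithful because $B$ is simple, so (1) holds.

Assume (1), and let $f$ be reversible in $n\geq2$ variables. By Theorem \ref{Models}, $B$ is an $\mathrm{ASH}_2$ algebra. By Theorem \ref{Gen}, Proposition \ref{Generic} and Baire's theorem, there is $\omega=(P,Y_1,\ldots,Y_{n-1})\in\Omega$ which generates $B$ and for which $T=T(\omega)$ is recurrent. In view of Theorem \ref{RC}, it remains to show that $C^*(1,T)=B$.

Let $D=C^*(1,Y_1,\ldots,Y_n)$. By Theorem \ref{RC}, $C^*(1,T)$ is the closed unital algebra generated by $T$, without adjoints. As the $Y_i$ are self-adjoint, this means that
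\begin{equation}\label{Similar}
C^*(1,T)=P^{-1/2}DP^{1/2}.
\end{equation}
Taking adjoints gives $PDP^{-1}=D$.

Put $H=\log P$ and $\partial=[H,\cdot\,]$. The operator $\partial$ on $B$ has real spectrum, and $e^{\partial}$ is conjugation by $P$. Expanding the logarithm around a large positive number shows that $\partial$ is a norm limit of polynomials in $e^{\partial}$. Hence $\partial$ restricts to a derivation of $D$.

We claim that $D$ is simple. Let $\sigma$ be an irreducible representation of $B$. By the Kadison--Sakai theorem \cite[Section 4.1]{Sa}, every derivation of $\sigma(D)$ is implemented by an element of $\sigma(D)''$. So $\sigma(H)=v+z$ with $v\in\sigma(D)''$ and $z\in\sigma(D)'$. Now $z$ commutes with $v$, hence with $\sigma(H)$. Since $D$ and $H$ generate $B$, the operator $z$ is scalar. Therefore $\sigma(D)''=\sigma(B)''$, and $\sigma|_D$ is irreducible.

By extension of pure states, every irreducible representation of $D$ is a direct summand of some $\sigma|_D$. It is thus equivalent to $\sigma|_D$, which is faithful because $B$ is simple. This proves the claim.

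By Sakai's theorem \cite[Section 4.1]{Sa}, derivations of simple unital C*-algebras are inner. So $H=v+z$ with $v\in D$ and $z\in B\cap D'$. As before, $z$ commutes with $H$, so it is central in $B$ and hence scalar. Thus $P\in D$ and $D=B$. By (\ref{Similar}), $C^*(1,T)=B$.
\end{proof}

Two variables are necessary, since a domain algebra in one variable is commutative.

\subsection{Examples for the Isomorphism Problem}

\begin{corollary}
To each stably finite classifiable C*-algebra $B$ one can assign a maximal ideal $J_B$ of $\A_2$ such that $\A_2/J_B$ has no nonzero finite dimensional representation, and such that the following are equivalent:
\begin{enumerate}
\item $\A_2/J_B$ and $\A_2/J_C$ are isomorphic as algebras;
\item they are completely isometrically isomorphic;
\item $B$ and $C$ have isomorphic Elliott invariants.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{Simple}, choose $J_B$ with $\A_2/J_B\cong B$. This algebra is simple and infinite dimensional. C*-algebras which are isomorphic as algebras are $*$-isomorphic \cite{Ga}, so Theorem \ref{Models} gives the equivalences.
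\end{proof}

Thus the invariants $\mathbb{D}^k$ of \cite{AL1} are empty for all of these quotients, while any complete invariant for quotients of $\A_2$ has to distinguish their ordered K-theory and trace simplices.

The ideals $J_B$ come from a category argument. In some cases one can instead write down finitely many relations. Let $S_1,S_2,S_3$ be the generators of $\A_3$.

\begin{example}
Let $q=e^{2\pi i\theta}$ with $\theta$ real, and let $J_\theta$ be the closed ideal generated by
\[
S_1S_2-qS_2S_1,\qquad3^{3/2}S_1S_2S_3-1,\qquad3^{3/2}S_3S_1S_2-1.
\]
Then $\A_3/J_\theta$ is completely isometrically isomorphic to the rotation algebra $A_\theta$.
\end{example}

\begin{proof}
Let $u,v$ be the universal unitaries with $uv=qvu$. The row $3^{-1/2}(u,v,(uv)^*)$ defines a completely contractive homomorphism $\pi:\A_3/J_\theta\to A_\theta$ with dense range.

Represent $\A_3/J_\theta$ unitally and completely isometrically on a Hilbert space, and let $U,V$ be the images of $\sqrt3S_1,\sqrt3S_2$. The relations make $UV$ and $VU$ invertible, and hence also $U$ and $V$. Fix a vector $\xi$ and put $F(k,l)=\|(U^kV^l)^*\xi\|^2$ on $\mathbb{Z}^2$. Since the generators form a row contraction,
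\[
\tfrac13\big(F(k+1,l)+F(k,l+1)+F(k-1,l-1)\big)\leq F(k,l).
\]
The random walk with these three steps is irreducible and has mean zero, so it is recurrent. Therefore $F$ is constant, and $U,V$ are unitary. Our completely isometric representation then factors through $\pi$ by a $*$-representation of $A_\theta$. So $\pi$ is completely isometric, and hence onto.
\end{proof}

We have not obtained an intrinsic description of all C*-algebra quotients. In particular, we do not know whether an infinite dimensional simple C*-algebra quotient of a domain algebra must be $\mathcal{Z}$-stable and satisfy the UCT. By Theorem \ref{Simple}, a positive answer would identify these quotients exactly with the stably finite classifiable C*-algebras.

\end{document}
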